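# Tours, 2-factors and the cavity method in the random-link Traveling Salesman Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity solution of the Traveling Salesman Problem (TSP) with independent edge lengths treats a global constraint, that the tour be a single cycle, by local equations. We bound the cost of this constraint in every pseudo-dimension $d\ge1$ and at every positive value of the rescaled temperature. With high probability, the partition function of the tours through $N$ cities is within a factor $N^C$ of that of the 2-factors. Two consequences follow. Tours can be drawn from the Boltzmann distribution, and their partition function approximated, in polynomial time. Moreover, the factorization hypothesis behind the cavity equations holds for the tours themselves. The proof lowers the weight of a cycle continuously from one to zero and uses a cavity argument in which a whole cycle is removed.

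## 1 Introduction

Statistical physics approaches an optimization problem through the Boltzmann distribution on its feasible solutions. The TSP with independent edge lengths is a classical example, and one of the three treated in the review of Martin, Monasson and Zecchina [1]. Following Mézard and Parisi [2] and Krauth and Mézard [3], the review adds one city to the system and *assumes* that the correlations between its neighbors factorize. This closes a recursion at positive temperature. In the zero temperature limit, the recursion predicts the optimal length $2.041\ldots$ for uniform edge lengths.

Rigorous work has since treated the two ends of the temperature scale. At zero temperature, Frieze [4] showed that the optimal tour is asymptotically as short as the optimal 2-factor, that is, the best covering of the cities by disjoint cycles. Wästlund proved that the optimal length converges, first for $d=1$ [5] and then for all $d\ge1$ [6]. Parisi and Wästlund [7] identified the $d=1$ limit with the cavity value. Dey and Terlov [8] obtained limit theorems and replica symmetry at temperatures that do not decrease with $N$, where a typical tour uses edges of typical length.

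The cavity equations belong to the regime in between, where each city chooses among a few near neighbors. Salez [9] justified the cavity method on such sparse structures for subgraphs with *local* constraints. Being a tour is not a local constraint. To our knowledge, no proof of factorization for tours and no polynomial time sampler have been published in this regime.

We obtain both from one estimate: a 2-factor drawn from the Boltzmann distribution is a tour with probability at least $N^{-C}$. Sampling Hamiltonian cycles by rejection from 2-factors is a known strategy. It was used for dense graphs by Dyer, Frieze and Jerrum [10], and for random regular graphs by Frieze, Jerrum, Molloy, Robinson and Wormald [11]. Their estimates rest on an abundance of short exchanges in the first case and on moment calculations in the second. Here the graph of short edges is locally a tree, and the disorder makes moments of the partition function unrepresentative. For the asymmetric TSP, whose optimum can be found in polynomial expected time [12], permuting the columns of the length matrix shows that cycle covers are uniform on average. The symmetric problem has no such invariance.

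Section 2 states the results. Section 3 collects elementary estimates, and Section 4 shows that the entropy is extensive. Section 5 contains the main argument, which Section 6 completes. The two consequences are derived in Section 7.

## 2 The stochastic TSP at positive temperature

### 2.1 The independent edge-lengths ensemble.

Fix $d\ge1$, $a\ge1$ and $\beta>0$. Let $V$ be a set of $N$ cities and put $M=N^{1/d}$. The edges $e$ of the complete graph have independent lengths $\ell_e\ge0$ with density $\rho/N$, where $\rho$ may depend on $N$ and

$$a^{-1}x^{d-1}\,\mathbf 1\{x\le M/a\}\ \le\ \rho(x)\ \le\ a\,x^{d-1}\,\mathbf 1\{x\le aM\}.\tag{1}$$

The ensembles of [1] take this form once lengths are multiplied by $M$. They use either uniform lengths ($d=1$) or the law of the distance between two random points of the unit $d$-cube. Our $\beta$ is the inverse of the rescaled temperature $\tilde T$ of [1].

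Throughout, $N$ is large, and "w.h.p." means with probability tending to one. The letters $c,C$ denote positive constants that depend only on $d,a,\beta$ and may change from line to line.

### 2.2 A partition function with cycle weights.

Put $w_e=e^{-\beta\ell_e}$. For a set of edges $F$, let $\ell(F)$ be its total length and $w(F)=e^{-\beta\ell(F)}$. A 2-factor is a spanning simple subgraph with all degrees equal to two. We write $\kappa(F)$ for its number of cycles. For $0\le m\le1$ define

$$Z_m=\sum_{\text{2-factors }F}m^{\kappa(F)-1}\,w(F).\tag{2}$$

Thus $Z_0$ is the partition function of the TSP and $Z_1$ that of all 2-factors. Let $\mu_m$ be the corresponding distribution on 2-factors and $\langle\cdot\rangle_m$ its average. The symbols $\mathbb P,\mathbb E$ refer to the lengths, and $\mathbb Q_m$ is the joint law of the lengths and of $F\sim\mu_m$.

### 2.3 Results.

**Theorem 1.** *There is a constant $C$ such that w.h.p.*
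$$Z_0\le Z_1\le N^C Z_0 .$$

**Theorem 2.** *There is a randomized algorithm for which the following holds w.h.p. over the lengths. For every $\epsilon\in(0,1)$, it uses at most $(N/\epsilon)^C$ arithmetic operations and returns a tour whose law is within $\epsilon$ of $\mu_0$ in total variation. It also returns a number that is within a factor $1\pm\epsilon$ of $Z_0$ with probability at least $1-\epsilon$.*

Let $s(ij)$ be the total weight of the Hamiltonian paths from $i$ to $j$, divided by $Z_0$. In the spin representation of [1], this is the correlation $\omega\langle\mathbf S_i\cdot\mathbf S_j\rangle$. Add a new city $v$, with independent lengths of the same law. The tour then visits $v$ between $i$ and $j$ with probability

$$\pi_v(ij)=\frac{w_{vi}w_{vj}\,s(ij)}{\zeta},\qquad \zeta=\sum_{i<j}w_{vi}w_{vj}\,s(ij).\tag{3}$$

**Theorem 3.** *There are numbers $x_1,\dots,x_N\ge0$, depending only on the $N$-city instance, such that for a uniformly random pair $ij$,*
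$$s(ij)-x_ix_j\to0\quad\text{in probability.}$$
*Moreover $\ln\zeta$ is tight. For every fixed $K$, the maximum of $|\pi_v(ij)-w_{vi}x_i\,w_{vj}x_j/\zeta|$ over the pairs with $\ell_{vi},\ell_{vj}\le K$ tends to zero in probability. The other pairs have expected total probability at most $C/K$.*

This is the factorization approximation of [1], with the $x_i$ in the role of the cavity magnetizations.

## 3 Elementary estimates

We control in turn the energy, the effect of a single edge, and the fluctuations of the free energy. From (1), for all $\gamma,x>0$,

$$\mathbb E\,e^{-\gamma\ell_e}\le C_\gamma/N,\qquad \min(1,cx^d/N)\le\mathbb P(\ell_e\le x)\le Cx^d/N.\tag{4}$$

Hence $\Xi=\prod_e(1+\sqrt{w_e})$ has mean at most $e^{CN}$. Any distribution on subgraphs of the form $\nu(F)=\psi(F)w(F)/Z$, with $0\le\psi\le1$, satisfies

$$\sum_F\nu(F)\,e^{\beta\ell(F)/2}\le\Xi/Z.\tag{5}$$

### 3.1 Energy and edge occupations.

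Write $Z_m=Z^{(0)}+w_eZ^{(1)}$ according to whether $e$ is used, and put $r_m(e)=Z^{(1)}/Z^{(0)}$. This ratio does not depend on $\ell_e$. The edge $e$ is occupied with probability $\mu_m(e)=w_er_m(e)/(1+w_er_m(e))$.

**Lemma 1.** *The following hold uniformly in $m\in[0,1]$.*

*(i) There is a constant $b$ such that w.h.p. the optimal tour length satisfies $\beta L_{\min}\le bN$. Also $\mathbb E\langle\ell(F)\rangle_m\le CN$.*

*(ii) For $0<x\le M/a$ we have $\mathbb P(r_m(e)\ge e^{\beta x})\le Cx^{-d-1}$.*

*(iii) Under $\mathbb Q_m$, condition on $F$ and on the lengths of its edges. For nonincreasing functions $g_e\ge0$, the conditional mean of $\prod_{e\notin F}g_e(\ell_e)$ is at most $\prod_{e\notin F}\mathbb E\,g_e(\ell_e)$. For nondecreasing $g_e\ge0$ the inequality is reversed.*

*Proof.* (i) Let $L$ be the optimal tour length for independent exponential lengths $E_e$ of mean one. By [5], $L\to2.04\ldots$ in probability. An exponential variable has the law of $n$ times the minimum of $n$ independent copies. Therefore $\mathbb P(L>3n)\le\mathbb P(L>3)^n$, and $\mathbb EL\le C$. By (4) we can couple the two models so that $\ell_e\le C(NE_e)^{1/d}\le C(1+NE_e)$. Then $L_{\min}\le CN(1+L)$. Finally, (5) and Jensen's inequality give $\beta\langle\ell(F)\rangle_m/2\le\ln\Xi+\beta L_{\min}$.

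(ii) By (i) and symmetry, $\mathbb E[\ell_e\mu_m(e)]\le C/N$. If $r_m(e)\ge e^{\beta x}$ and $\ell_e\le x$, then $\mu_m(e)\ge1/2$. So this mean is at least $c\,x^{d+1}\,\mathbb P(r_m(e)\ge e^{\beta x})/N$.

(iii) Given $F$ and all the other lengths, the length of $e\notin F$ has density proportional to $\rho/Z_m$. As $1/Z_m$ is nondecreasing in $\ell_e$, this law dominates the original one. Now remove the factors $g_e$ one at a time. ∎

By (i) and symmetry, for a given city $v$,

$$\mathbb Q_m(F\text{ has an edge at }v\text{ longer than }K)\le C/K.\tag{6}$$

### 3.2 Rerouting and self-averaging.

Put $\Lambda=N^{2/(3d)}$ and $n=\lceil\sqrt N\rceil$. Call an edge *cheap* if $\ell_e\le\Lambda$, which has probability at least $cN^{-1/3}$. Let $\mathcal R$ be the event that every city has at least $3n$ cheap edges, and that any two disjoint sets of $n$ cities are joined by at least $3n$ cheap edges. Chernoff's bound and a union bound over at most $N^{2n}$ pairs of sets give $\mathbb P(\mathcal R^c)\le e^{-cN^{2/3}}$.

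A *defective factor* with defects $i,j$, possibly equal, is a subgraph in which each city $v$ has degree $2-\mathbf 1\{v=i\}-\mathbf 1\{v=j\}$.

**Lemma 2.** *Suppose that the lengths differ from an instance in $\mathcal R$ on at most four edges. Then every defective factor can be made into a 2-factor by deleting two edges and adding three cheap edges other than $ij$. Consequently, for $m>0$ and every edge $e$,*
$$r_m(e)\le N^4m^{-2}e^{3\beta\Lambda}.\tag{7}$$

*Proof.* Orient the components of the defective factor $F$, and let $k^+$ be the successor of $k$. Choose disjoint sets $I,J$ of $n$ cheap neighbors of $i$ and of $j$, avoiding the cities within two steps of $i$ or $j$ in $F$. At most $2n$ edges of $F$ join the disjoint sets $I^+$ and $J^+$. So there is a cheap edge $k^+l^+\notin F$ with $k\in I$ and $l\in J$. Replace $kk^+,ll^+$ by $ik,jl,k^+l^+$.

For (7), apply this to each 2-factor containing $e$, after removing $e$. The map is at most $N^4$-to-one and raises $\kappa$ by at most two. ∎

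**Lemma 3.** $\operatorname{Var}(\ln Z_1)=o(N^2)$.

*Proof.* Let $\xi=\max(0,\beta^{-1}\ln r_1(e))$. We always have $\xi\le N^3$, and $\xi\le4\Lambda$ on $\mathcal R$. With Lemma 1(ii), this gives $\mathbb E(1+\xi)^{d+2}\le C\Lambda$. Deleting $e$ changes $\ln Z_1$ by $\ln(1+w_er_1(e))$, whose mean square is at most
$$\frac aN\,\mathbb E\int_0^\infty x^{d-1}\ln^2\!\big(1+e^{\beta(\xi-x)}\big)\,dx\le\frac CN\,\mathbb E(1+\xi)^{d+2}.$$
The Efron–Stein inequality [13] bounds the variance by $CN\Lambda=o(N^2)$. ∎

### 3.3 Reaching a dense set of pairs.

**Lemma 4.** *Fix $\theta>0$ and a nonrandom set $\mathcal P$ of at least $\theta N^2$ pairs in $B\subset V$. There is a partition $B=B_1\cup B_2$ with the following property. Let $i,j\notin B$, possibly equal, and let $x\ge1$. Except with probability $4e^{-c\theta x}$, there are two disjoint pairs $kl\in\mathcal P$ with $k\in B_1$, $l\in B_2$ and $\ell_{ik},\ell_{jl}\le x$.*

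*Proof.* Choose a partition that cuts at least half of the pairs. At least $\theta N/4$ cities of $B_1$ then have at least $\theta N/4$ partners in $B_2$. Look for $k$ and $k'$ in two halves of this set of cities. Then look for $l$ and $l'$ in disjoint sets of at least $\theta N/10$ partners of $k$ and of $k'$. By (4), each of the four searches fails with probability at most $e^{-c\theta x}$. ∎

## 4 Two replicas and the entropy

We now show that the 2-factor model has extensive entropy at every positive temperature. We superpose two configurations and decompose the result into alternating trails. This device is classical for matchings [14,15], and the merging of trails goes back to Kotzig [16].

### 4.1 Recombining two 2-factors.

Let $F,F'$ be 2-factors and let $H=F+F'$ be their sum as a multigraph. A *crossing* is a city of degree four in the symmetric difference $F\triangle F'$. Let $q$ be the number of crossings, and $z$ the largest number of edge-disjoint cycles in $F\triangle F'$. Both are functions of $H$, and so is
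$$\Theta=2^z\sum_{j\le z}\binom Nj2^j .$$

The four edges at a crossing $v$ can be paired in three ways. One of them pairs the two edges of $F$ with each other. Let $\tau_v$ be chosen uniformly among the other two, independently for each $v$.

**Lemma 5.** *Let $F,F'$ be independent samples of $\mu_1$. Given $H$, the pair $(F,F')$ is uniform on a set of at least $(3/2)^q/\Theta$ elements, and each value of $\tau=(\tau_v)$ has probability at most $\Theta\,3^{-q}$. For two independent samples of any $\mu_m$, we have $\mathbb E\langle\ln\Theta\rangle_m=o(N)$.*

*Proof.* The weight $w(F)w(F')$ depends only on $H$, which gives uniformity. Let $\mathcal N$ be the number of splittings $(F,F')$ of $H$. The triple $(F,F',\tau)$ is then uniform over $2^q\mathcal N$ values.

Each of the $3^q$ systems of pairings cuts $F\triangle F'$ into at most $z$ closed trails. A system can arise from a splitting exactly when all its trails alternate between $F$ and $F'$. Hence it arises from at most $2^z$ splittings.

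Each component of $F\triangle F'$ has as many edges of $F$ as of $F'$, so its number of edges is even. A system with one trail per component can therefore be colored alternately, and it arises from at least one splitting. Any system reaches such a system after at most $z$ changes, because two trails that meet at a crossing merge when the pairing there is changed. Thus
$$2^q\mathcal N\ \ge\ 3^q\Big/\sum_{j\le z}\binom Nj2^j ,$$
and both bounds follow.

For the last claim, fix $R$. Among edge-disjoint cycles of $F\triangle F'$, at most $2N/R$ have more than $R$ edges. At most $(\ell(F)+\ell(F'))/R$ contain an edge longer than $R$. By (4), the whole graph contains on average $O_R(1)$ cycles of neither kind. Lemma 1(i) now gives $\mathbb E\langle z\rangle_m=o(N)$. Finally, $N^{-1}\ln\Theta$ is bounded and tends to zero with $z/N$. ∎

### 4.2 The entropy is extensive.

Let $W$ be the largest weight $w(F)$ of a 2-factor.

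**Lemma 6.** *There is a constant $h\in(0,1]$ such that w.h.p. $W\le e^{-6hN}Z_1$.*

*Proof.* We first show that a given city $v$ is a crossing with probability at least $c$. Write $Z_1=\sum_{i<j}w_{vi}w_{vj}P_{ij}$, where the $P_{ij}$ do not depend on the lengths at $v$. Let $P^*$ be the $\lceil\theta N^2\rceil$-th largest of them. Choose $K$ large, then $\theta$ small, then $K'$ large. By (6), (4) and Lemma 4, each of the following events has probability at least $7/8$:

- the pairs within distance $K$ of $v$ carry at least half of $Z_1$;
- none of these pairs has $P_{ij}>P^*$;
- there are at most $K'$ such pairs;
- two disjoint pairs within distance $K'$ of $v$ have $P_{ij}\ge P^*$.

When all four occur, $Z_1\le2K'P^*$, and each of the last two pairs is used at $v$ with probability at least $e^{-2\beta K'}/(2K')$. Hence $\mathbb E\langle q\rangle_1\ge cN$.

By Lemma 5, the entropy $S$ of $\mu_1$ satisfies $2S\ge\langle q\ln(3/2)-\ln\Theta\rangle_1$. So $\mathbb ES\ge cN$. We use this at inverse temperature $2\beta$. Inserting that distribution in the Gibbs variational principle at $\beta$ gives
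$$\ln Z_1(\beta)\ge\tfrac12\ln Z_1(2\beta)+\tfrac12S(2\beta).$$
By Lemma 3, w.h.p. $\ln Z_1(\beta)-\frac12\ln Z_1(2\beta)\ge cN$. The lemma follows since $W^2\le Z_1(2\beta)$. ∎

## 5 The cavity of a whole cycle

The usual cavity argument removes one city. We remove all the cities of a cycle. If many pairs of the remaining cities are willing to be joined, the cycle can be opened and spliced in between one such pair. The edge that was opened becomes an unused chord, and chords are controlled by Lemma 1(iii).

The difficulty is that conditioning on the presence of a cycle biases the remaining system. We first show that the required pairs exist in spite of this bias.

### 5.1 Entropy makes a cavity system receptive.

A *cavity system* $\alpha$ consists of a set $B_\alpha\subset V$ and nonrandom numbers $\psi_\alpha(F)\in[0,1]$, not all zero, indexed by the subgraphs $F$ on $B_\alpha$. Put
$$Z_\alpha=\sum_F\psi_\alpha(F)w(F),\qquad W_\alpha=\max\{w(F):\psi_\alpha(F)>0\}.$$
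Let $\nu_\alpha$ be the associated distribution, and let $s_\alpha(e)=\nu_\alpha(e\in F)/w_e$. With $b$ and $h$ as in Lemmas 1 and 6, define the cutoff

$$\chi_\alpha=\min\Big\{1,\ \frac{Z_\alpha}{e^{2hN}W_\alpha+e^{-bN}}\Big\}.\tag{8}$$

A *weighted family* is a finite set of cavity systems with weights $p_\alpha=g_\alpha Z_\alpha$. We require that $g_\alpha\ge0$ be nondecreasing in each length inside $B_\alpha$, and that $\sum_\alpha p_\alpha\le N$.

**Lemma 7.** *There are constants $\eta,\theta_0>0$ with the following properties. Call $\alpha$ **receptive** if $s_\alpha(e)\ge\eta$ for at least $\theta_0N^2$ pairs $e$ in $B_\alpha$.*

*(a) Every weighted family satisfies*
$$\mathbb E\sum_\alpha p_\alpha\chi_\alpha\le C\,\mathbb E\sum_\alpha p_\alpha\mathbf 1\{\alpha\text{ receptive}\}+CNe^{-hN}.$$

*(b) For a single system and $\theta>0$,*
$$\mathbb E\big[\chi_\alpha\mathbf 1\{\text{fewer than }\theta N^2\text{ pairs have }s_\alpha\ge\eta^2\}\big]\le C\theta+o(1).$$

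*Proof.* Call $e$ *soft* if $\ell_e\le K$ and $\eta\le\nu_\alpha(e)\le1-\eta$. We first choose $K$ and $\eta$ so that soft edges are plentiful.

Except with probability $e^{-N}$, we have $\Xi\le e^{CN}$. Suppose this holds and $\chi_\alpha\ge e^{-hN}$. Then $\nu_\alpha$ has no atom larger than $e^{-hN}$, so its entropy is at least $hN$. Also $Z_\alpha\ge e^{-(b+h)N}$, so by (5) its mean length is at most $K_1N$ for a constant $K_1$.

Put $\gamma=h/(16K_1)$. By (4), $\exp(\sum_ee^{-\gamma\ell_e})$ has mean at most $e^{CN}$. Outside a further event of probability $e^{-N}$, we thus have $\sum_ee^{-\gamma\ell_e}\le K_2N$.

The entropy of $\nu_\alpha$ is at most $\sum_eS_2(\nu_\alpha(e))$, where $S_2$ is the binary entropy. For every $y>0$ one has $S_2(p)\le p\ln(1/y)+y$. Taking $y=e^{-2\gamma\ell_e}$, the edges longer than $K$ contribute at most
$$2\gamma K_1N+e^{-\gamma K}K_2N\le hN/4$$
for a large constant $K$. There are at most $e^{\gamma K}K_2N$ other edges. For a small constant $\eta$, those among them that are not soft contribute at most $hN/4$. Hence there are at least $hN/2$ soft edges.

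Now fix $\alpha$, a pair $e$ in $B_\alpha$, and all lengths except $\ell_e$. Suppose that $e$ is soft, and change $\ell_e$ to *any* value above $K$. Then $Z_\alpha$ decreases, but keeps at least a fraction $\eta$ of its value. Also $W_\alpha$ does not increase and $g_\alpha$ does not decrease. So $p_\alpha\chi_\alpha$ keeps at least a fraction $\eta^2$ of its value, and $s_\alpha(e)$ remains at least $\eta$. Since $\mathbb P(\ell_e\le K)/\mathbb P(\ell_e>K)\le C/N$, we obtain

$$\mathbb E\big[p_\alpha\chi_\alpha\mathbf 1\{e\text{ soft}\}\big]\le\frac{C_1}N\,\mathbb E\big[p_\alpha\chi_\alpha\mathbf 1\{s_\alpha(e)\ge\eta\}\big].\tag{9}$$

Sum over $e$ and $\alpha$, and write $U=\mathbb E\sum_\alpha p_\alpha\chi_\alpha$. This gives
$$\frac h2\big(U-3Ne^{-hN}\big)\le C_1\Big(\theta_0U+\mathbb E\sum_\alpha p_\alpha\mathbf 1\{\alpha\text{ receptive}\}\Big).$$
Part (a) follows with $\theta_0=h/(4C_1)$.

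For (b), take $p_\alpha=1$. Lengthening a soft edge multiplies each $s_\alpha(e')$ by at most $1/\eta$. It therefore maps the event in (b) into the event that fewer than $\theta N^2$ pairs have $s_\alpha\ge\eta$. Insert the indicators of these two events on the left and right of (9) respectively, and sum over $e$. ∎

### 5.2 The number of short cycles.

Put $\gamma_0=\min(1,h/b)$. By (4), the sum of $w(\Gamma)^{\gamma_0}$ over the cycles $\Gamma$ with $L$ cities has mean at most $C^L$. Fix $\delta\in(0,1/2]$ so small that the sum over all $L\le\delta N$ has mean at most $e^{hN/2}$. A cycle is *short* if it has at most $\delta N$ cities, and *long* otherwise. Let $\kappa_s(F)$ be the number of short cycles of $F$.

For a suitable constant $C$, the following event holds w.h.p.:
$$\mathcal G=\Big\{\beta L_{\min}\le bN,\quad W\le e^{-6hN}Z_1,\quad \Xi\le e^{CN},\quad \sum_{\Gamma\text{ short}}w(\Gamma)^{\gamma_0}\le e^{hN}\Big\}.$$
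From now on $m=e^{-t}$, and we set
$$D(t)=\ln(Z_1/Z_m),\qquad\mathcal G_t=\mathcal G\cap\{D(t)\le hN\}.$$

**Proposition 8.** *There is a constant $C_0$ such that, with $\lambda_t=C_0e^{-t/2}\ln N$, for every $t\ge0$ and every function $f:\{0,1,\dots\}\to(0,1]$,*
$$\mathbb E\big[\mathbf 1_{\mathcal G_t}\langle\kappa_s\,f(\kappa-1)\rangle_m\big]\le\lambda_t\,\mathbb E\langle f(\kappa)\rangle_m+Ce^{-ct}+CNe^{-hN}.\tag{10}$$

*Proof.* For each short cycle $\Gamma$ of the complete graph, let $B_\Gamma$ be the set of cities outside it. Put $\psi_\Gamma=f(\kappa)m^{\kappa-1}$ on the 2-factors of $B_\Gamma$, and zero elsewhere. Put $g_\Gamma=m\,w(\Gamma)/Z_m$. This is a weighted family, with
$$p_\Gamma=\langle\mathbf 1\{\Gamma\subset F\}f(\kappa-1)\rangle_m\le1,\qquad\sum_\Gamma p_\Gamma=\langle\kappa_sf(\kappa-1)\rangle_m .$$

*Removing the cutoff.* On $\mathcal G_t$ we have $e^{-bN}\le W\le e^{-5hN}Z_m$. Both $w(\Gamma)W_\Gamma$ and $w(\Gamma)e^{-bN}$ are at most
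$$\min(W,w(\Gamma))\le W^{1-\gamma_0}w(\Gamma)^{\gamma_0}\le We^{hN}w(\Gamma)^{\gamma_0}.$$
If $\chi_\Gamma<1$, then $Z_\Gamma<e^{2hN}W_\Gamma+e^{-bN}$. Hence on $\mathcal G_t$,
$$\sum_\Gamma p_\Gamma(1-\chi_\Gamma)\le2e^{4hN}W/Z_m\le2e^{-hN}.$$
By Lemma 7(a), it remains to bound the mean of $\sum_\Gamma p_\Gamma\mathbf 1\{\Gamma\text{ receptive}\}$.

*Finding places to open the cycle.* Let $u=u_0+t/(4\beta)$, where $u_0$ is a large constant. Let $\Gamma$ be receptive, with $L$ cities, and fix an orientation of it. Apply Lemma 4 to the pairs with $s_\Gamma\ge\eta$, which depend only on the lengths inside $B_\Gamma$. Call an oriented edge $e=ij$ of $\Gamma$ a *gate* if one of these pairs $kl$ satisfies
$$k\in B_1,\qquad l\in B_2,\qquad\ell_{ik},\ell_{jl}\le u+\ell_e/4 .$$

Different edges of $\Gamma$ examine disjoint sets of lengths. So, given the lengths inside $B_\Gamma$ and along $\Gamma$, the edges are gates independently. The edge $e$ fails with probability at most $4e^{-c_0(u+\ell_e/4)}$, for a constant $c_0>0$.

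Call $\Gamma$ *stuck* if it is receptive and $\sum_{\text{gates}}(1+\ell_e)<L/2$. Take $u_0\ge\max(1,1/c_0)$. Markov's inequality with exponent $c_0u$, together with (4), gives
$$\mathbb P(\Gamma\text{ stuck})\le e^{c_0uL/2}\Big(\mathbb E\big[e^{-c_0u(1+\ell_e)}+4e^{-c_0(u+\ell_e/4)}\big]\Big)^L\le\Big(\frac{Ce^{-c_0u/2}}N\Big)^L .$$
There are at most $N^L$ cycles with $L$ cities. For $u_0$ large, the expected number of stuck cycles is therefore at most $Ce^{-ct}$.

*Opening the cycle.* Let $e=ij$ be a gate, with pair $kl$. In each 2-factor of $B_\Gamma$ that contains $kl$, replace $kl$ by the path made of $ki$, $\Gamma-e$ and $jl$. This injective map gives a 2-factor of $V$ with the same number of cycles. Consequently
$$\big\langle\mathbf 1\{\Gamma\setminus F=\{e\}\}\,f(\kappa)\big\rangle_m\ge p_\Gamma\,\frac{s_\Gamma(kl)\,w_{ik}w_{jl}}{m\,w_e}\ge p_\Gamma\,\frac\eta m\,e^{-2\beta u+\beta\ell_e/2}.$$
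Note that $me^{2\beta u}=Ce^{-t/2}$ and $(1+x)e^{-\beta x/2}\le Ce^{-\beta x/4}$. If $\Gamma$ is receptive and not stuck, summing over its gates with weights $1+\ell_e$ gives
$$p_\Gamma\le Ce^{-t/2}\,\frac1L\sum_{e\in\Gamma}e^{-\beta\ell_e/4}\,\big\langle\mathbf 1\{\Gamma\setminus F=\{e\}\}\,f(\kappa)\big\rangle_m .$$

*Counting chords.* The sum of the right side over $\Gamma$ is at most $Ce^{-t/2}\langle f(\kappa)X\rangle_m$, where
$$X=\sum_{e\notin F}A_e\,e^{-\beta\ell_e/4}.$$
Here $A_e$ is the sum of $1/L$ over the cycles that $e$ closes with an arc of $F$. There are at most two such cycles, so $A_e\le1$. For each $L$ there are at most $N$ arcs with $L$ cities, so $\sum_eA_e\le N\ln N$. By Lemma 1(iii) and (4), the conditional mean of $e^X$ given $F$ is at most
$$\prod_e(1+CA_e/N)\le N^{C_2}.$$
Since $X\le C_2\ln N+N^{-C_2}e^X$, we get $\mathbb E\langle f(\kappa)X\rangle_m\le C_2\ln N\;\mathbb E\langle f(\kappa)\rangle_m+1$. Adding the contribution of the stuck cycles proves (10). ∎

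## 6 From 2-factors to tours

The long cycles need a separate argument, after which Theorem 1 follows by integration over $t$.

### 6.1 Merging long cycles.

A long cycle contains a positive fraction of the cities, so estimates for typical pairs apply to it. We use a switching argument in the spirit of [17], which here changes the lengths as well as the configuration.

By (5), there is a constant $K$ such that $\mu_m(\ell(F)>KN)\le e^{-N}$ on $\mathcal G$, for all $m$. Let $\mathcal B$ be the event that $\ell(F)\le KN$ and $F$ has at least two long cycles. Put $M_0=M/a$ and $t_1=\beta M_0/8$.

**Proposition 9.** *For $0\le t\le t_1$, we have $\mathbb Q_m(\mathcal B)\le C/(1+t)^2$.*

*Proof.* Let $y=t/(2\beta)$, so that $e^{-2\beta y}=m$. We may assume $y\ge1$. Mark two independent uniform oriented edges $ij$ and $kl$ of $F$. Let $\mathcal A$ be the event that $\mathcal B$ and $\mathcal R$ hold, that the marks lie on different cycles, and that
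$$\ell_{ij},\ell_{kl}\le M_0/2\le\ell_{ik},\ell_{jl},\qquad r_m(ik),\,r_m(jl)\le e^{\beta y}.$$

On $\mathcal B$, only $o(N)$ edges of $F$ are longer than $M_0/2$. So with conditional probability at least $\delta^2/4$, the marks lie on different cycles and have lengths at most $M_0/2$. By Lemma 1(iii), we then have $\ell_{ik},\ell_{jl}\ge M_0/2$ with conditional probability at least $c$. Each of the pairs $(i,k)$ and $(j,l)$ is uniform and independent of the lengths. Lemma 1(ii) and the bound on $\mathbb P(\mathcal R^c)$ therefore give

$$\mathbb Q_m(\mathcal A)\ge c\,\mathbb Q_m(\mathcal B)-C/y^2.\tag{11}$$

On $\mathcal A$, replace the marked edges of $F$ by the marked edges $ik,jl$, and change four lengths:
$$\ell'_{ik}=\ell_{ij}+y,\qquad\ell'_{jl}=\ell_{kl}+y,\qquad\ell'_{ij}=\ell_{ik},\qquad\ell'_{kl}=\ell_{jl}.$$
This map is injective and preserves Lebesgue measure. Two cycles merge and the total length grows by $2y$, so $m^{\kappa-1}w(F)$ is unchanged. By (1), the density of the lengths is multiplied by at least $a^{-4}$.

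We claim that the new partition function satisfies $Z'_m\le8Z_m$. By (7), each of $ij$ and $kl$ is now occupied with probability at most $N^4e^{2t_1+3\beta\Lambda-\beta M_0/2}\le1/4$. So the 2-factors that avoid both carry at least half of $Z'_m$. They fall into four classes.

- Those containing neither $ik$ nor $jl$ have total weight at most $Z_m$.
- Those containing only $ik$ have total weight at most $e^{-\beta y}r_m(ik)Z_m\le Z_m$.
- The same bound holds for those containing only $jl$.
- For those containing both, exchange $ik,jl$ for $ij,kl$ and return to the old lengths. This adds at most one cycle and divides $w$ by $m$, so their total weight is at most $Z_m$.

The claim follows. Thus $\mathbb Q_m(\mathcal A)$ is at most $8a^4$ times the probability of the image of $\mathcal A$. In the image, the 2-factor has length at most $(K+1)N$ and both marks have length at least $y$. This has probability at most $(K+1)^2/y^2$. We conclude by (11). ∎

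### 6.2 Integration over the cycle weight.

*Proof of Theorem 1.* The function $D$ is nondecreasing and concave, with $D(0)=0$ and
$$D'(t)=\langle\kappa-1\rangle_m\le\langle\kappa_s\rangle_m+\delta^{-1}\mu_m(\text{at least two long cycles}).$$
By Proposition 9, the last term, multiplied by $\mathbf 1_{\mathcal G}$ and integrated over $[0,t_1]$, has mean at most $C$.

First take $f=1$ in (10) and integrate over $[0,t_1]$. This gives
$$\mathbb E\big[\mathbf 1_{\mathcal G}\min(D(t_1),hN)\big]\le C\ln N .$$
Hence the event $\mathcal G_*=\mathcal G_{t_1}$ has probability $1-\epsilon_N$ with $\epsilon_N\to0$.

Next fix $t\le t_1$, write $\lambda=\lambda_t$, and take $f(n)=\min(1,2^{\,n+1-3\lambda})$. Since $f(\kappa)\le2f(\kappa-1)$, inequality (10) gives
$$\mathbb E\big[\mathbf 1_{\mathcal G_*}\langle(\kappa_s-2\lambda)f(\kappa-1)\rangle_m\big]\le\lambda\epsilon_N+Ce^{-ct}+CNe^{-hN}.$$
If $\kappa_s\ge3\lambda$, then $f(\kappa-1)=1$. If $\kappa_s<2\lambda$, then $f(\kappa-1)\le2^{1/\delta-\lambda}$. In all cases,
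$$(\kappa_s-2\lambda)f(\kappa-1)\ge(\kappa_s-3\lambda)_+-C\lambda2^{-\lambda}.$$
We have $\int_0^\infty\lambda_t\,dt=2\lambda_0$ and $\int_0^\infty\lambda_t2^{-\lambda_t}dt\le2/\ln2$. Integration therefore yields
$$\mathbb E\big[\mathbf 1_{\mathcal G_*}(D(t_1)-6\lambda_0)_+\big]\le C+2\lambda_0\epsilon_N=o(\ln N).$$
So w.h.p. $D(t_1)\le7C_0\ln N$.

Finally let $t_2=3\beta aM=24a^2t_1$. By concavity, $D(t_2)\le24a^2D(t_1)$. All lengths are at most $aM$, and any two cycles can be merged by exchanging two edges. The 2-factors with $n+1$ cycles thus have total weight $w$ at most $N^4e^{2\beta aM}$ times that of the 2-factors with $n$ cycles. At $m=e^{-t_2}$ this implies $Z_m\le2Z_0$. Hence w.h.p.
$$\ln(Z_1/Z_0)\le D(t_2)+\ln2\le C\ln N.\qquad∎$$

## 7 Sampling and factorization

### 7.1 Computational complexity.

To use Theorem 1 we must sample weighted 2-factors. An approximation scheme for perfect matchings in arbitrary graphs was recently announced [18], but two classical results suffice here. Give each matching of a graph the product of its edge weights.

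- The total weights of the matchings of given size form a log-concave sequence (Heilmann and Lieb [14]).
- Suppose the edge weights are at most $R\ge1$. One can sample a matching within $\epsilon$ of the weighted distribution, and estimate the total weight of all matchings within $1\pm\epsilon$ with probability $1-\epsilon$. The time is polynomial in the size of the graph, $R$ and $1/\epsilon$ (Jerrum and Sinclair [15]).

We need one more estimate, which again comes from Lemma 7.

**Lemma 10.** *W.h.p. the total weight $Y$ of the defective factors is at most $N^CZ_1$.*

*Proof.* Let $\alpha$ specify the defects $i,j$ and the set $E$ of edges that meet them. There are at most $N^4$ choices. Put $B_\alpha=V\setminus\{i,j\}$, and let $\psi_\alpha$ indicate the subgraphs that complete $E$ to a defective factor with these defects. Put $g_\alpha=w(E)/(N^{C_3}Z_1+Y)$, with $C_3$ to be chosen. This is a weighted family, with $\sum_\alpha p_\alpha=Y/(N^{C_3}Z_1+Y)$.

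On $\mathcal G\cap\mathcal R$, Lemma 2 gives $w(E)W_\alpha\le e^{3\beta\Lambda}W$. Hence
$$\sum_\alpha p_\alpha(1-\chi_\alpha)\le2N^4e^{2hN+3\beta\Lambda}\,W/Z_1\to0 .$$

Suppose $\alpha$ is receptive. Discard the at most $2N$ pairs that contain a city joined to a defect by $E$. By Lemma 4, except with probability $N^{-5}$, some remaining pair $kl$ has $s_\alpha(kl)\ge\eta$ and $\ell_{ik},\ell_{jl}\le C_4\ln N$. Replacing $kl$ by $ik,jl$ produces a 2-factor, so
$$Z_1\ge\eta\,N^{-2\beta C_4}\,w(E)Z_\alpha .$$
With $C_3=2\beta C_4+5$, we get $\mathbb E\sum_\alpha p_\alpha\mathbf 1\{\alpha\text{ receptive}\}\to0$. By Lemma 7(a), $\sum_\alpha p_\alpha\to0$ in probability. ∎

*Proof of Theorem 2.* We use Tutte's reduction [19]. Take two copies of each city. For each edge $e=ij$, take two nodes $e_i,e_j$ joined with weight one. Join $e_i$ to both copies of $i$, and $e_j$ to both copies of $j$, with weight $\sqrt{w_e}$. A matching defines the set $F$ of edges whose two nodes are both matched to copies of cities.

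Each 2-factor $F$ comes from exactly $2^N$ perfect matchings, each of weight $w(F)$. A matching that misses two nodes defines a 2-factor or a defective factor $F$, and has weight at most $w(F)$. Given $F$ and the two missed nodes, there are at most $2^N$ such matchings. Their total weight is thus at most $N^42^N(Z_1+Y)$. By Lemma 10, w.h.p. this is at most $R=N^C$ times the weight of the perfect matchings.

By log-concavity, the corresponding ratio for $2j$ missed nodes is at most $R^j$. Multiply all edge weights by $2R$. A random matching is then perfect with probability at least $1/2$. By Theorem 1, it is perfect and defines a tour with probability $p\ge N^{-C}$, and that tour has law $\mu_0$.

Run the Jerrum–Sinclair sampler with accuracy $(\epsilon/N)^{C}$. Rejection sampling gives the required tour, and the acceptance frequency estimates $p$. Finally, $2^N(2R)^{N(N+1)/2}Z_0$ equals $p$ times the total weight of all matchings, which can be estimated as well. ∎

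### 7.2 The factorization of correlations.

*Proof of Theorem 3.* The system with $N+1$ cities satisfies (1) with $2a$ in place of $a$, so all previous results apply to it.

*Tightness of $\ln\zeta$.* By (6), with probability at least $1-C/K$ the pairs within distance $K$ of $v$ carry half of $\zeta$. Their expected number is at most $CK^{2d}$, and they are independent of $s$. Since $s(ij)\le r_0(ij)$, Lemma 1(ii) shows that $\zeta$ is tight.

Now view the tours of $V$ as a cavity system. By Theorem 1 and Lemma 6, its cutoff (8) equals one w.h.p. By Lemma 7(b), with probability at least $1-C\theta-o(1)$ there are $\theta N^2$ pairs with $s\ge\eta^2$. Lemma 4 then gives $\zeta\ge\eta^2e^{-2\beta x}$, except with probability $4e^{-c\theta x}$. So $1/\zeta$ is tight as well.

*A four-point identity.* Draw two independent tours $F,F'$ of the $N+1$ cities, and draw the pairings $\tau$ of Section 4.1. For the moment let $v$ be any city, and let $I$ be a set of four other cities. To a pairing $\sigma=\{ij,kl\}$ of $I$ attach the number $p_\sigma=2\pi_v(ij)\pi_v(kl)$. The probability that $v$ is a crossing with neighbors $I$ and that $\tau_v=\sigma$ equals $\frac12\sum_{\sigma'\ne\sigma}p_{\sigma'}$.

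Let $\phi_{v,I}$ equal $+1$ on a pairing with the smallest $p_\sigma$, $-1$ on another with the largest, and $0$ on the third. Let $\Phi$ be the sum of $\phi_{v,I}(\tau_v)$ over the crossings. Then

$$\langle\Phi\rangle_0=\frac12\sum_{v,I}\Big(\max_\sigma p_\sigma-\min_\sigma p_\sigma\Big).\tag{12}$$

By Theorem 1, w.h.p. the law of $(H,\tau)$ is at most $N^C$ times its law for two samples of $\mu_1$. Given $H$, Lemma 5 bounds the latter by $\Theta$ times the uniform law of $\tau$. Under the uniform law, $\Phi$ is a sum of at most $N+1$ independent centered terms bounded by one. By Hoeffding's inequality, the event
$$\{\Phi\ge\epsilon N,\ \ln\Theta\le\epsilon^2N/8\}$$
has probability $o(1)$ for each $\epsilon>0$. Since $\mathbb E\langle\ln\Theta\rangle_0=o(N)$, it follows that $\mathbb E\langle\Phi\rangle_0=o(N)$.

For $I=\{i,j,k,l\}\subset V$, let $\Delta(I)$ be the difference between the largest and the smallest of
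$$s(ij)s(kl),\qquad s(ik)s(jl),\qquad s(il)s(jk).$$
Now take $v$ to be the new city. By symmetry among the cities, (3) and (12) give
$$\zeta^{-2}\sum_I\Delta(I)\prod_{i\in I}w_{vi}\to0\quad\text{in mean.}$$

Suppose that, along a subsequence, with probability at least $\epsilon$ a fraction at least $\epsilon$ of the sets $I$ have $\Delta(I)\ge\epsilon$. The cities within distance one of $v$ then form exactly such a set with conditional probability at least $c\epsilon$. As $\zeta$ is tight, this contradicts the last display. Hence there is a sequence $\epsilon_N\to0$ such that w.h.p. the average of $\min(1,\Delta(I))$ over $I$ is at most $\epsilon_N^2$.

*The magnetizations.* If the pairs with $s\ge\sqrt{\epsilon_N}$ form a fraction less than $\epsilon_N$, set all $x_i=0$. Otherwise, choose among them the pair $kl$ that minimizes the average of $\min(1,\Delta(\{i,j,k,l\}))$ over $ij$. W.h.p. this average is at most $\epsilon_N$. Put $x_k=x_l=0$, and for the other cities
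$$x_i=\sqrt{s(ik)\,s(il)/s(kl)} .$$
Then $x_ix_j\,s(kl)$ is the geometric mean of $s(ik)s(jl)$ and $s(il)s(jk)$. Therefore
$$|s(ij)-x_ix_j|\le\Delta(\{i,j,k,l\})/\sqrt{\epsilon_N},$$
which tends to zero in probability.

The lengths at $v$ are independent of $s$ and $x$. So for fixed $K$ and $\epsilon$, the expected number of pairs within distance $K$ of $v$ with $|s(ij)-x_ix_j|>\epsilon$ tends to zero. The remaining claims follow from the tightness of $1/\zeta$ and from (6). ∎

## 8 Conclusion and perspectives

At every positive rescaled temperature, requiring a single cycle changes the logarithm of the partition function by only $O(\ln N)$. This is enough to transfer polynomial time sampling from 2-factors to tours, and to establish the factorization on which the cavity equations of [1–3] rest.

Several questions are not settled here. Our exponent $C$ depends on $\beta$, so Theorem 2 says nothing about finding the optimal tour. We have also proved no lower bound of order $\ln N$ on $\ln(Z_1/Z_0)$. The unweighted complete graph suggests the conjecture $Z_0/Z_1=N^{-1/2+o(1)}$ for all $\beta$ and $d$. Finally, Theorem 3 gives the factorized form of the correlations, but we have not identified the limiting distribution of the $x_i$.

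## References

[1] O. C. Martin, R. Monasson, R. Zecchina, Statistical mechanics methods and phase transitions in optimization problems, Theoret. Comput. Sci. 265 (2001) 3–67, arXiv:cond-mat/0104428.

[2] M. Mézard, G. Parisi, Mean-field equations for the matching and the travelling salesman problems, Europhys. Lett. 2 (1986) 913–918.

[3] W. Krauth, M. Mézard, The cavity method and the travelling-salesman problem, Europhys. Lett. 8 (1989) 213–218.

[4] A. Frieze, On random symmetric travelling salesman problems, Math. Oper. Res. 29 (2004) 878–890.

[5] J. Wästlund, The mean field traveling salesman and related problems, Acta Math. 204 (2010) 91–150.

[6] J. Wästlund, Replica symmetry and combinatorial optimization, arXiv:0908.1920.

[7] G. Parisi, J. Wästlund, Mean field matching and TSP in pseudo-dimension 1, arXiv:1801.00034.

[8] P. S. Dey, G. Terlov, Random optimization problems at fixed temperatures, arXiv:2402.07825.

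[9] J. Salez, Weighted enumeration of spanning subgraphs in locally tree-like graphs, Random Structures Algorithms 43 (2013) 377–397.

[10] M. Dyer, A. Frieze, M. Jerrum, Approximately counting Hamilton paths and cycles in dense graphs, SIAM J. Comput. 27 (1998) 1262–1272.

[11] A. Frieze, M. Jerrum, M. Molloy, R. Robinson, N. Wormald, Generating and counting Hamilton cycles in random regular graphs, J. Algorithms 21 (1996) 176–198.

[12] I. D'Ambrosio, Exact asymmetric TSP in polynomial expected time, arXiv:2612.33861.

[13] B. Efron, C. Stein, The jackknife estimate of variance, Ann. Statist. 9 (1981) 586–596.

[14] O. J. Heilmann, E. H. Lieb, Theory of monomer-dimer systems, Comm. Math. Phys. 25 (1972) 190–232.

[15] M. Jerrum, A. Sinclair, Approximating the permanent, SIAM J. Comput. 18 (1989) 1149–1178.

[16] A. Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in: Theory of Graphs (Tihany, 1966), Academic Press, New York, 1968, pp. 219–230.

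[17] B. D. McKay, N. C. Wormald, Uniform generation of random regular graphs of moderate degree, J. Algorithms 11 (1990) 52–67.

[18] OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint (2026), github.com/openai/math.

[19] W. T. Tutte, A short proof of the factor theorem for finite graphs, Canad. J. Math. 6 (1954) 347–352.
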